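\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{bold}{8pt}{8pt}{}{}{\bfseries}{:}{ }{}
\theoremstyle{bold}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
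\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\ch}{ch}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\pfstep}{\noindent{\bf Proof. Step 1:} }
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:} }
\newcommand{\epf}{\ $\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Symplectic tori in hyperk\"ahler manifolds\\[2mm]
and the Kuga--Satake variety}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\hspace{0.08\linewidth}
\begin{minipage}[t]{0.78\linewidth}
{\bf Abstract}\\
Let $T$ be a compact complex torus immersed symplectically in a projective hyperk\"ahler manifold $M$. We show that $T$ is isogenous to a power of one abelian variety, determined by the transcendental Hodge lattice of $M$. For $M$ generic in a $d$-dimensional family, $\dim_\C T$ is a multiple of $\nu(d)$, where $\nu=2,2,2,4,8,16,16,32$ for $d=1,\dots,8$ and $\nu(d+8)=16\nu(d)$. Without projectivity it is a multiple of $\nu(d-1)$. We also construct symplectic tori in Hilbert schemes of K3 surfaces from algebraic cycles. The bound $\nu(d)$ is attained for $d\leq 4$, and the Hodge conjecture implies that it is attained for all $d\leq 20$. The Kuga--Satake correspondence of a very general polarized K3 surface is algebraic if and only if one of its Hilbert schemes contains a symplectic torus of dimension 512.
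\end{minipage}}

\tableofcontents

\section{Introduction}

Verbitsky \cite{Ve} applied the transcendental Hodge algebra to show that a symplectic torus in a hyperk\"ahler manifold with many moduli has exponentially large dimension. This leaves two questions: what is the right bound, and do such tori exist?

We determine exactly which tori are allowed by the transcendental Hodge lattice. We then prove that, for Hilbert schemes of sufficiently many points on a K3 surface, the only remaining obstruction is the algebraicity of one Hodge class.

\subsection{Symplectic tori and generic deformations}

A {\bf hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $M$ with $H^{2,0}(M)$ spanned by a symplectic form $\Omega$. We write $q$ for its Beauville--Bogomolov form. For projective $M$, the {\bf transcendental Hodge lattice} $H^2_{tr}(M)$ is the least rational Hodge substructure of $H^2(M,\Q)$ whose complexification contains $\Omega$. Dimensions of manifolds are complex dimensions.

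\begin{definition}
A {\bf symplectic torus in $M$} is a compact complex torus $T\neq 0$ with a holomorphic map $f:T\to M$ such that $f^*\Omega$ is non-degenerate. Such a map is an immersion.
\end{definition}

\begin{definition}
A family of hyperk\"ahler manifolds over a connected manifold has {\bf essential dimension} $d$ if its local period map has generic rank $d$. A fiber $M$ is {\bf generic} if all Hodge classes in the tensor powers of $H^2(M,\Q)$ remain Hodge on the nearby fibers.
\end{definition}

\subsection{Earlier work}

Soldatenkov and Verbitsky \cite{SV} used Clifford modules to bound the dimension of tori in a very general, non-algebraic deformation; see also \cite{Ku,KSV}. For projective $M$ generic in a family of essential dimension $d$, Corollary 7.6 of \cite{Ve} states that the dimension of $T$ is divisible by $2^{\lfloor (d+1)/2\rfloor}$. The argument there concerns $b_1(T)=2\dim T$. The statement has to be read this way, since it fails for the complex dimension when $d=3$ (Example \ref{kummer}).

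When the Mumford--Tate group of $H^2_{tr}(M)$ is as large as possible, the universality of the Kuga--Satake construction \cite{GV,Ch} shows that $T$ shares a simple factor with the Kuga--Satake variety. The resulting estimate in \cite[Section 2]{Vo} is the same power of 2, doubled when $4$ divides $d+2$.

Few examples are available. Namikawa \cite{Na} found an abelian surface fixed by a symplectic automorphism of order 3 of a variety of lines. Van Geemen and Rapagnetta \cite{GR} embed the Kummer varieties of certain abelian fourfolds in hyperk\"ahler sixfolds; there the map from the torus itself is only rational.

\subsection{The results}

Let $\Cl_{a,b}$ be the real Clifford algebra with $a$ generators of square $1$ and $b$ generators of square $-1$. For $d\geq 1$, denote by $2\nu(d)$ the real dimension of a simple $\Cl_{d,2}$-module. By \cite[I.4--5]{LM}, $\nu(d+8)=16\nu(d)$, and the first values are as follows. The last row is the bound on $\dim T$ from \cite{Ve}.
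\[
\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&7&8\\ \hline
\nu(d)&2&2&2&4&8&16&16&32\\
2^{\lfloor (d-1)/2\rfloor}&1&1&2&2&4&4&8&8
\end{array}
\]

\begin{theorem}\label{bound}
Let $M$ be a hyperk\"ahler manifold, generic in a family of essential dimension $d\geq 1$, and $T$ a symplectic torus in $M$. If $M$ is projective, $\nu(d)$ divides $\dim T$. For arbitrary $M$ and $d\geq 2$, $\nu(d-1)$ divides $\dim T$.
\end{theorem}

\begin{theorem}\label{sharp}
For $1\leq d\leq 4$, every positive multiple of $\nu(d)$ is the dimension of a symplectic torus in a projective hyperk\"ahler manifold which is generic in a family of essential dimension $d$. If the Hodge conjecture holds, the same is true for $1\leq d\leq 20$. For $d\leq 19$ these tori can be taken embedded.
\end{theorem}

For the deformation types of Beauville and O'Grady this is the whole range: projective families with $d>20$ occur only in dimension 10, which is too small to contain such a torus.

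Two further results need neither genericity nor any conjecture. Theorem \ref{isogeny} attaches to $V=H^2_{tr}(M)$ an abelian variety $K(V)$ such that every symplectic torus in $M$ is isogenous to a power of $K(V)$. Theorem \ref{embedding} realizes the transcendental part of any correspondence between a K3 surface $S$ and a projective manifold $X$ by an embedding $X\hookrightarrow S^{[n]}$, for all large $n$. Together they classify the symplectic tori in Hilbert schemes of K3 surfaces of Picard number at least 17 (Corollary \ref{rho17}).

We do not prove unconditionally that $\nu(d)$ is attained for $d\geq 5$. For our families of Hilbert schemes this is equivalent to the algebraicity of the Kuga--Satake correspondence (Theorem \ref{equivalence}). The cases needed for $d=5,6$ are announced in \cite{O1}. A proof for all K3 surfaces was announced in \cite{O2} and then withdrawn. Neither preprint is used here. We make no claim of optimality for non-projective $M$.

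\section{Special Mumford--Tate group and the dimension bound}

\subsection{Admissible pairs}

Let $V$ be $H^2(M,\Q)$ or, for projective $M$, $H^2_{tr}(M)$. Normalize $q(\Omega,\bar\Omega)=1$, and identify $\Lambda^2V$ with $\so(V)$ by $(a\wedge b)(v)=q(b,v)a-q(a,v)b$. For a vector space $H$, we view elements of $\Lambda^2H$ as skew maps $H^*\to H$.

\begin{definition}
Let $H\neq 0$ be a rational Hodge structure of type $(1,0)+(0,1)$. A {\bf $V$-symplectic structure} on $H$ is a morphism of Hodge structures $\phi:V\to\Lambda^2H$ with $\im\phi(\Omega)=H^{1,0}$.
\end{definition}

A symplectic torus gives such a structure $\phi=f^*$ on $H=H^1(T,\Q)$.

Let $G$ and $\tilde G$ be the special Mumford--Tate groups of $V$ and $V\oplus H$, that is, the least $\Q$-groups containing the Hodge action of $U(1)$. Let $\g,\tilde\g$ be their complex Lie algebras. The projection $\tilde G\to G$ is surjective, and $\phi$ is $\tilde G$-equivariant. The algebra $\tilde\g$ contains the operator $h$ acting by $(a-b)/2$ in type $(a,b)$. On $V_\C$ it equals $\Omega\wedge\bar\Omega$.

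\begin{definition}
A {\bf hyperbolic pair} is a pair of isotropic vectors $x,y\in V_\C$ with $q(x,y)=1$. It is {\bf admissible} if $H_\C=\im\phi(x)\oplus\im\phi(y)$, and $\tilde\g$ contains the operator $h_{x,y}$ equal to $x\wedge y$ on $V_\C$, to $\frac12$ on $\im\phi(x)$ and to $-\frac12$ on $\im\phi(y)$.
\end{definition}

The pair $(\Omega,\bar\Omega)$ is admissible. The set of admissible pairs is preserved by $G(\C)$ and by $\Aut(\C/\Q)$.

\begin{lemma}\label{weights}
Let $(x_i,y_i)$, $1\leq i\leq r$, be admissible pairs spanning mutually orthogonal planes. Then the operators $h_i=h_{x_i,y_i}$ commute. Let $H_\lambda\subset H_\C$, $\lambda\in\{\pm\frac12\}^r$, be their joint eigenspaces, and $\epsilon_i$ the standard basis of $\Z^r$.
\begin{description}
\item[(i)] For $\lambda_i=\frac12$, the component of $\phi(x_i)$ in $H_\lambda\otimes H_{\epsilon_i-\lambda}$ is non-degenerate. For $\lambda_i=-\frac12$, so is the component of $\phi(y_i)$ in $H_\lambda\otimes H_{-\epsilon_i-\lambda}$.
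\item[(ii)] If $\dim H_\lambda=\dim H_{-\lambda}$ for all $\lambda$, then all $2^r$ spaces $H_\lambda$ have the same dimension.
\end{description}
\end{lemma}

\pf For $j\neq i$, the operator $h_j$ annihilates the tensors $\phi(x_i)$ and $\phi(y_i)$. It therefore preserves their images and commutes with $h_i$.

The tensor $\phi(x_i)$ has weight $\epsilon_i$ and image $\bigoplus_{\lambda_i=1/2}H_\lambda$. Hence it maps $H^*_{\epsilon_i-\lambda}$ onto $H_\lambda$ whenever $\lambda_i=\frac12$. These maps are bijective, because $\lambda\mapsto\epsilon_i-\lambda$ is an involution. The same argument applies to $y_i$, proving (i). In (ii) we obtain $\dim H_\lambda=\dim H_{\lambda-\epsilon_i}$ for $\lambda_i=\frac12$, so changing one sign of $\lambda$ preserves the dimension.\epf

\subsection{One more Clifford generator}

The first step of the next proof is due to Soldatenkov and Verbitsky \cite{SV}. The second step supplies an additional generator.

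\begin{lemma}\label{clifford}
Let $(V_0,q)$ be a real quadratic space of signature $(2,d)$, $H$ a real vector space, and $\phi:V_0\to\Lambda^2H$ a linear map. Suppose that $\phi(v)$ has rank at most $\frac12\dim H$ for all isotropic $v\in V_0\otimes\C$, and that $\phi(e)$ is invertible for some $e\in V_0$ with $q(e,e)=1$. Then $H$ is a $\Cl_{d,2}$-module.
\end{lemma}

\pfstep For $v\perp e$, put $A_v=\phi(v)\phi(e)^{-1}$. This operator is self-adjoint for the symplectic form $\beta=\phi(e)^{-1}$ on $H$. If $c^2=-q(v,v)\neq 0$, the vectors $v\pm ce$ are isotropic, so both operators $A_v\pm c$ have kernels of dimension at least $\frac12\dim H$. Therefore $A_v^2=-q(v,v)$, and by continuity this holds for all $v\perp e$. An orthonormal basis of $e^\perp$ gives anticommuting $\beta$-self-adjoint operators $J,P_1,\dots,P_d$ with $J^2=-1$ and $P_i^2=1$.

\step2 These operators generate a finite group. Choose an invariant Euclidean product on $H$, so that $J$ is skew and the $P_i$ are symmetric. Write $\beta(a,b)=\langle Ba,b\rangle$, with $B$ skew and invertible. Self-adjointness gives $BJ=-JB$ and $BP_i=P_iB$. The complex structure $I=B(-B^2)^{-1/2}$ satisfies the same relations. Hence $IJ$ has square $-1$ and anticommutes with $J$ and with all $P_i$.\epf

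\subsection{Tori in a generic member of a family}

We now prove Theorem \ref{bound}. Take $V=H^2(M,\Q)$ and $H=H^1(T,\Q)$.

\step1 By Chevalley's theorem, $G$ is the stabilizer of a rational line in a sum of tensor spaces. It acts trivially on this line, because $U(1)$ has no non-trivial real characters. Thus $G$ is the stabilizer of the Hodge tensors, whether or not $V$ is polarized. Since $M$ is generic, the Hodge structures of the nearby fibers are given by homomorphisms $U(1)\to G(\R)$. Nearby homomorphisms of a compact group are conjugate. So the nearby periods lie in the orbit $G(\C)\cdot[\Omega]$, and this orbit has dimension at least $d$.

The eigenvalues of $\operatorname{ad}h$ on $\so(V_\C)$ are $0,\pm1$. The eigenspaces for $0$ and $1$ preserve the line $\C\Omega$, and the eigenspace for $-1$ is $V^{1,1}\wedge\bar\Omega$. Therefore the space
\[ D=\{x\in V^{1,1}\ |\ x\wedge\bar\Omega\in\g\} \]
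has dimension at least $d$.

Let $\omega$ be a K\"ahler class, $D_0=D\cap\omega^\perp$ and $d'=\dim D_0\geq d-1$. The Hermitian form $q(x,\bar x)$ is negative definite on $D_0$. If $M$ is projective, we take $\omega$ rational. Then $\g$ annihilates $\omega$, so $D_0=D$ and $d'\geq d$. It remains to show that $\nu(d')$ divides $\dim T$ when $d'\geq1$.

\step2 For $x,y\in D$ we have $\bar y\wedge\Omega\in\g$, and
\[ [x\wedge\bar\Omega,\ \bar y\wedge\Omega]=q(x,\bar y)\,h+\bar y\wedge x. \]
Hence $\bar y\wedge x\in\g$. Its bracket with $z\wedge\bar\Omega$, $z\in D$, shows that $q(x,z)\bar y-q(\bar y,z)x$ lies in $D$. Therefore either $D=\bar D$, or $D$ is isotropic.

\step3 Suppose that $D=\bar D$. Then $\C\Omega\oplus\C\bar\Omega\oplus D_0$ is the complexification of a real space $V_0$ of signature $(2,d')$, and $\so(V_0)\subset\g$ by Step 2. All non-zero isotropic vectors of $V_0\otimes\C$ are thus $G(\C)$-conjugate to $\Omega$, so their images under $\phi$ have rank $\dim T$. Since $\phi(\Omega+\bar\Omega)$ is invertible, Lemma \ref{clifford} applies. It shows that $2\nu(d')$ divides $\dim H=2\dim T$.

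\step4 Suppose that $D$ is isotropic. Then $W=\C\Omega\oplus D_0$ and $\bar W$ are dual isotropic spaces, and $\g$ contains $W\wedge\bar W=\mathfrak{gl}(W)$. Choose a basis of $D_0$ with $q(x_i,\bar x_j)=-\delta_{ij}$. The pairs $(x_i,-\bar x_i)$ are $GL(W)$-conjugate to $(\Omega,\bar\Omega)$. We obtain $d'+1$ mutually orthogonal admissible pairs, and complex conjugation exchanges $H_\lambda$ with $H_{-\lambda}$. By Lemma \ref{weights}, $2^{d'}$ divides $\dim T$. Finally, $\nu(d')$ divides $2^{d'}$.\epf

\section{The isogeny type of a symplectic torus}

From now on $M$ is projective and $V=H^2_{tr}(M)$. A symplectic torus is finite over $M$, hence projective. Accordingly, all Hodge structures below are polarizable.

\subsection{Clifford modules and the Kuga--Satake variety}\label{KS}

Let $C$ be the rational Clifford algebra of $V$, with $v^2=-q(v,v)$. The map $a\wedge b\mapsto-\frac14[a,b]$ embeds $\so(V)$ in $C$. Any $C$-module $N$ has a Hodge structure with $N^{1,0}=\Omega N_\C$ and $N^{0,1}=\bar\Omega N_\C$; the element $h$ acts on these spaces by $\pm\frac12$. For $N=C$ we get $H^1$ of the square of the {\bf Kuga--Satake variety} $KS(V)$.

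\begin{claim}\label{modules}
Every non-zero finite-dimensional $C$-module $N$ is polarizable and has a $V$-symplectic structure.
\end{claim}

\pf Take an orthogonal basis $e_i$ of $V$ with $e_1,e_2$ positive. There is a rational Euclidean product on $N$ for which $e_1,e_2$ are skew and the other $e_i$ are symmetric. On $C$ one makes the monomials orthogonal, with squared norms $\prod|q(e_i,e_i)|$, and $N$ embeds in a power of $C$.

The form $\psi(a,b)=\langle e_1e_2a,b\rangle$ is symplectic, and every $v\in V$ is $\psi$-self-adjoint. Hence $\psi$ is $\so(V)$-invariant. The spin group of $V_\R$ moves the plane $\langle\Re\Omega,\Im\Omega\rangle$ to $\langle e_1,e_2\rangle$, so one of $\pm\psi$ is a polarization. The map $v\mapsto v\circ\psi^{-1}\in\Lambda^2N$ is $\so(V)$-equivariant, and the image of $\Omega\circ\psi^{-1}$ is $N^{1,0}$.\epf

We denote the resulting structure on $C$ by $\gamma:V\to\Lambda^2C$.

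\subsection{Weights of a $V$-symplectic Hodge structure}

Let $E$ be the field of Hodge endomorphisms of $V$, $e=[E:\Q]$ and $k=\dim_EV$. Write $V_\C=\bigoplus V_\tau$, where $\tau$ runs over the embeddings $E\to\C$. Zarhin's theorem \cite{Za} gives two possibilities.
\begin{description}
\item[Real case.] $E$ is totally real, $k\geq3$, the $V_\tau$ are mutually orthogonal, and $G_\C=\prod SO(V_\tau)$. The rank of $G$ is $r=e\lfloor k/2\rfloor$.
\item[CM case.] $E$ is a CM field, $V_\tau$ is isotropic and dual to $V_{\bar\tau}$, and $G_\C$ is the product of the $GL(V_\tau)$ over the pairs $\{\tau,\bar\tau\}$. The rank of $G$ is $r=ek/2$.
\end{description}
In both cases $G(\C)$ is transitive on the hyperbolic pairs in $V_\tau\times V_{\bar\tau}$. Fix $r$ mutually orthogonal pairs $(x_i,y_i)$ of this kind, with $(x_1,y_1)=(\Omega,\bar\Omega)$. The $x_i\wedge y_i$ form a basis of a Cartan subalgebra of $\g$. We write weights in the dual basis $\epsilon_i$.

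\begin{proposition}\label{character}
Let $H$ have a $V$-symplectic structure. Then $\tilde\g\to\g$ is an isomorphism. The weights of the $\g$-module $H_\C$ are all the elements of $\{\pm\frac12\}^r$, and they have the same multiplicity $m$.
\end{proposition}

\pf The group $\Aut(\C/\Q)$ permutes the spaces $V_\tau\times V_{\bar\tau}$ transitively, and one of them contains $(\Omega,\bar\Omega)$. Hence all hyperbolic pairs in these spaces are admissible. The corresponding operators $h_{x,y}$ include all Galois conjugates of $h$, so they generate $\tilde\g$.

An element of the kernel of $\tilde\g\to\g$ annihilates every $\phi(x)$ and thus commutes with every $h_{x,y}$. Therefore the kernel is central.

The class $z_\tau$ of $h_{x,y}$ in $\tilde\g/[\tilde\g,\tilde\g]$ depends only on $\tau$, by transitivity. Also $z_{\bar\tau}=-z_\tau$, since $h_{y,x}=-h_{x,y}$. So the center of the reductive algebra $\tilde\g$ is zero in the real case and has dimension at most $e/2$ in the CM case. It surjects onto the center of $\g$, which has dimension $0$ or $e/2$ respectively. Hence the kernel vanishes.

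A polarization identifies $H_{-\lambda}$ with $H_\lambda^*$, and the last statement follows from Lemma \ref{weights}.\epf

Thus $H$ is a module over the rational Lie algebra of $G$, and its Hodge structure is defined by $h$. For such modules and their tensor products of equal weight, the Hodge morphisms are the rational $\g$-equivariant maps.

An element of $\{\pm\frac12\}^r$ takes only the values $0,\pm1$ on the coroots of $\g$. Therefore the irreducible summands of $H_\C$ are minuscule: the weights of each form one Weyl orbit $\alpha$ and have multiplicity one. Denoting this summand by $P_\alpha$, we have
\begin{equation}\label{decomp}
H_\C=\bigoplus_\alpha P_\alpha\otimes U_\alpha,\qquad \dim U_\alpha=m.
\end{equation}
The module $V_\tau$ is irreducible, and its weights have multiplicity one. Hence $\Hom_\g(V_\tau,P_\alpha\otimes P_\beta)$ has dimension at most one. Choose a generator $\kappa_{\tau\alpha\beta}$ whenever this space is non-zero. Summing over these triples only, we can write any $\phi\in\Hom_\g(V_\C,H_\C\otimes H_\C)$ uniquely as
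\begin{equation}\label{blocks}
\phi=\sum\kappa_{\tau\alpha\beta}\otimes b_{\tau\alpha\beta},\qquad b_{\tau\alpha\beta}\in U_\alpha\otimes U_\beta.
\end{equation}

\begin{lemma}\label{nondeg}
Let $H$ be a rational module of the form \eqref{decomp}, with the Hodge structure defined by $h$. A Hodge morphism $\phi:V\to\Lambda^2H$ is $V$-symplectic if and only if all $b_{\tau\alpha\beta}$ are non-degenerate.
\end{lemma}

\pf Let $\phi$ be $V$-symplectic. The space $V_\tau$ contains some $x_i$ or $y_i$; the two cases are alike, so assume it contains $x_i$. By irreducibility, $\kappa_{\tau\alpha\beta}(x_i)$ has a non-zero component, of weights $(\lambda,\epsilon_i-\lambda)$, say. The corresponding component of $\phi(x_i)$ is a multiple of $b_{\tau\alpha\beta}$, and it is non-degenerate by Lemma \ref{weights} (i).

For the converse, let $\Omega\in V_\tau$, and take any $\lambda$ with $\lambda_1=\frac12$. Let $\alpha,\beta$ be the orbits of $\lambda$ and $\epsilon_1-\lambda$. Lemma \ref{weights} (i), applied to $\gamma$, shows that $\kappa_{\tau\alpha\beta}$ exists and that $\kappa_{\tau\alpha\beta}(\Omega)$ has a non-zero component of weights $(\lambda,\epsilon_1-\lambda)$. If $b_{\tau\alpha\beta}$ is non-degenerate, the image of $\phi(\Omega)$ therefore contains $H_\lambda$. These spaces add up to $H^{1,0}$.\epf

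\subsection{The minimal symplectic abelian variety}

\begin{theorem}\label{isogeny}
There is an abelian variety $K(V)$, unique up to isogeny, with the following property. For an abelian variety $T\neq0$, the Hodge structure $H^1(T,\Q)$ has a $V$-symplectic structure if and only if $T$ is isogenous to a power of $K(V)$. In particular, $KS(V)^2$ and all symplectic tori in $M$ are isogenous to powers of $K(V)$. Moreover, $2^r$ divides $b_1(K(V))$.
\end{theorem}

\pf By \eqref{decomp}, any two $V$-symplectic Hodge structures have powers which are isomorphic as modules over $\C$, hence over $\Q$. So their simple factors occur with proportional multiplicities. Dividing these multiplicities by their greatest common divisor, we get a Hodge structure $H_0$ of which all $V$-symplectic Hodge structures are powers. It has the form \eqref{decomp}, and $2^r$ divides its dimension.

It remains to decide which powers of $H_0$ are $V$-symplectic. The condition in Lemma \ref{nondeg} is Zariski open in $\Hom_\g(V_\C,\Lambda^2H_\C)$, so it has a rational solution as soon as it has a complex one. For $\alpha\neq\beta$, skew-symmetry of \eqref{blocks} makes $b_{\tau\beta\alpha}$ a fixed non-zero multiple of the transpose of $b_{\tau\alpha\beta}$. It also requires $b_{\tau\alpha\alpha}$ to be symmetric or skew, according to a sign which depends only on $\tau$ and $\alpha$.

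If no block has to be skew, non-degenerate solutions exist for all $m$. Otherwise they exist exactly for even $m$. So the $V$-symplectic Hodge structures are either all powers of $H_0$, or all powers of $H_0^{\oplus2}$. This defines $K(V)$.\epf

\section{Embeddings in Hilbert schemes of K3 surfaces}

Let $S$ be a projective K3 surface and $V=H^2_{tr}(S)$. A codimension 2 cycle $\Gamma$ on $X\times S$ defines a map $\Gamma^*:V\to H^2(X,\Q)$. The universal subscheme identifies $V$ with $H^2_{tr}(S^{[n]})$ in this way \cite{Be}.

\begin{theorem}\label{embedding}
Let $X$ be a connected projective manifold, and $\Gamma$ a codimension 2 cycle on $X\times S$ with integer coefficients. For every sufficiently large $n$ there is a closed embedding $f:X\hookrightarrow S^{[n]}$ with $f^*|_V=\Gamma^*$.
\end{theorem}

Replacing a cycle by a degeneracy locus is an idea of Kleiman \cite{Kl}. The moving lemma of Friedlander and Lawson \cite{FL} leads to maps to symmetric products. For the Hilbert scheme we also need flatness, and degeneracy loci provide it.

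\medskip

\pfstep We construct a vector bundle. Put $N=\dim X$. Let $\cO(1)$ be the exterior product of very ample line bundles on $X$ and $S$, $\eta$ its class, and $l$ its degree on $S$. The cycles $\eta^2$ and $X\times\{pt\}$ act trivially on $V$.

The structure sheaf of a subvariety $\Sigma$ of codimension 2 has locally free resolutions of any large length in which all terms but the last are sums of bundles $\cO(i)$. So both classes $\pm[\cO_\Sigma]$ are represented by vector bundles, modulo the classes $[\cO(i)]$. Since $c_2(\cO_\Sigma)=-[\Sigma]$, taking direct sums gives a bundle $F$ whose determinant is a power of $\cO(1)$, with
\[ c_2(F)\equiv\Gamma+j\,[X\times\{pt\}]\pmod{\Z\eta^2}. \]
Here $j$ is any integer. We treat each residue class of $n$ modulo $l$ separately, and choose $j$ so that $c_2(F_x)\equiv n\pmod l$. The subscript denotes restriction to $\{x\}\times S$. Put
\[ \cF=F(t)\oplus\bigoplus_{i=1}^4\big(\cO(t+a_i)\oplus\cO(t-a_i)\big), \]
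and denote its rank by $\rho+1$. Then $c_2(\cF_x)=p(t)-l\sum a_i^2$, where $p$ is a quadratic polynomial with positive leading coefficient and $p(t)\equiv n\pmod l$. Take the least $t>0$ with $p(t)\geq n$, so that $p(t)-n=O(t)$. By the four squares theorem we can choose $a_i=O(\sqrt t)$ with $c_2(\cF_x)=n$.

As $n$ grows, all the numbers $t\pm a_i$ tend to infinity. For large $n$, Serre vanishing in families gives (a) and (b) below.
\begin{description}
\item[(a)] Sections of $\cF$ take arbitrary values at any $N+1$ distinct points.
\item[(b)] $H^i(\cF_x)=0$ for $i>0$. Hence $w=\dim H^0(\cF_x)$ is independent of $x$ and grows like $t^2$. For every subscheme $\xi\subset X$ of length 2, $H^0(\cF)$ surjects onto the $2w$-dimensional space $H^0(\cF_\xi)$, where $\cF_\xi=\cF|_{\xi\times S}$.
\item[(c)] $\dim\Hom(\cF_x,\cF_{x'})=O(t)$, uniformly in $x,x'$.
\end{description}
To see (c), note that $\cF_x^*\otimes\cF_{x'}$ is a sum of a fixed number of bundles from a fixed bounded family on the surface $S$, twisted by $\cO(a)$ with $a=O(\sqrt t)$.

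\step2 We construct the map. An element $s\in W=H^0(\cF)^\rho$ is a morphism $\cO^\rho\to\cF$. Let $D$ be the scheme defined by its maximal minors. Matrices of size $(\rho+1)\times\rho$ and rank less than $\rho$ have codimension 2. By (a), the variety of tuples $(s,x,p_0,\dots,p_N)$ with distinct $p_i\in S$ and $(x,p_i)\in D$ has dimension $\dim W+N$. Its fiber over a general $s$ has dimension at most $N$. If some $D_x$ contained a curve, that fiber would have dimension at least $N+1$. So $D$ is finite over $X$ for general $s$.

Thus $D$ has the expected codimension. It is Cohen--Macaulay, its class is $c_2(\cF)$ \cite[14.4]{Fu}, and the Hilbert--Burch sequence
\begin{equation}\label{HB}
0\to\cO^\rho\to\cF\to I_D\otimes\det\cF\to0
\end{equation}
is exact. Since $X$ is smooth, $D$ is flat over $X$, of degree $n$. This gives $f:X\to S^{[n]}$. By flatness, the class of the universal subscheme pulls back to $[D]$. Hence $f^*|_V=c_2(\cF)^*=\Gamma^*$.

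\step3 We show that $f$ is an embedding for general $s$. This means that $f$ is non-constant on every subscheme $\xi$ of length 2. Suppose that $f|_\xi$ is constant, and let $x\in\xi$. By flatness, \eqref{HB} stays exact over $\xi$ and over $x$. So the two injections
\[ s_\xi:\cO^\rho\to\cF_\xi,\qquad 1\otimes s_x:\cO^\rho\to\cO_\xi\boxtimes\cF_x \]
on $\xi\times S$ have isomorphic cokernels. By (b) and Serre duality on $S$, the functors $\Hom(-,\cO)$ and $\Ext^1(-,\cO)$ vanish on both targets. Therefore the isomorphism of cokernels and its inverse lift uniquely, and the lifts are mutually inverse. It follows that
\[ s_\xi=u\circ(1\otimes s_x)\circ a,\qquad u\in\Hom(\cO_\xi\boxtimes\cF_x,\cF_\xi),\quad a\in GL_\rho(\cO_\xi). \]
By (c), such $s_\xi$ depend on at most $\rho w+O(t)$ parameters, while $H^0(\cF_\xi)^\rho$ has dimension $2\rho w$. By (b), the set of $s$ for which $f|_\xi$ is constant has codimension at least $\rho w-O(t)$ in $W$. For large $n$ this exceeds $2N$, the dimension of the space of all $\xi$.\epf

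\begin{example}\label{kummer}
Let $A$ be an abelian surface, $S$ its Kummer surface, and $\Gamma$ the closure of the graph of $A\dashrightarrow S$. Then $\Gamma^*\Omega\neq0$, so $A$ embeds symplectically in $S^{[n]}$ for all large $n$. Polarized abelian surfaces have three moduli, so $\dim T=2$ occurs for $d=3$.
\end{example}

\section{Symplectic tori and the Kuga--Satake correspondence}

\subsection{Existence of tori and algebraicity}

Let $V=H^2_{tr}(S)$ and $H=H^1(T,\Q)$, where $T$ is an abelian variety. A morphism from $V$ to $H\otimes H\subset H^2(T\times T,\Q)$ is {\bf algebraic} if it is induced by a cycle with rational coefficients. For skew morphisms one may equally use cycles on $T\times S$, by pulling back along the diagonal and the addition map.

The Kuga--Satake correspondence is the map sending $v$ to the endomorphism $a\mapsto vae_1$ of the even Clifford algebra $C^+$. It is algebraic if and only if the map $\gamma$ of Subsection \ref{KS} is. Indeed, both non-zero blocks of left multiplication by $v$ on $C=C^+\oplus C^+e_1$ are constant multiples of that endomorphism.

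\begin{lemma}\label{generate}
Let $\phi$ be a $V$-symplectic structure on $H$ such that $\phi\circ u$ is algebraic for all $u\in E$. Then for every $V$-symplectic $H'$, all Hodge morphisms $V\to H'\otimes H'$ are algebraic.
\end{lemma}

\pf Since $H'$ is a summand of a power of $H$, we may assume that $H'=H$. The algebra $R=\End_\g(H_\C)=\prod\End(U_\alpha)$ is spanned by endomorphisms of $T$. So the complex span of the algebraic morphisms is an $R\otimes R$-module. The summands $U_\alpha\otimes U_\beta$ in \eqref{blocks} are pairwise non-isomorphic simple modules over $R\otimes R\otimes E_\C$. By Lemma \ref{nondeg}, $\phi$ has a non-zero component in each of them. Hence it generates their sum.\epf

\begin{theorem}\label{equivalence}
Let $S$ be a projective K3 surface and $V=H^2_{tr}(S)$. Consider the following statements.
\begin{description}
\item[(i)] The Kuga--Satake correspondence of $S$ is algebraic.
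\item[(ii)] Every abelian variety isogenous to a power of $K(V)$ embeds symplectically in $S^{[n]}$ for all sufficiently large $n$.
\item[(iii)] There is a symplectic torus in some $S^{[n]}$.
\end{description}
Then (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). The three statements are equivalent if all elements of $E$ are induced by cycles on $S\times S$. This is the case when $E=\Q$, and when $E$ is a CM field \cite{Bu}.
\end{theorem}

\pf Assume (i), and let $u\in E_\C$ be an isometry of $V_\C$. Writing $u$ as a product of reflections, we find an invertible $\tilde u\in C_\C$ with $\tilde uv\tilde u^{-1}=\pm u(v)$ for all $v$, with a fixed sign. Conjugation by $\tilde u$ acts on $\so(V_\C)\subset C_\C$ as $\operatorname{Ad}u$, so it fixes $\g$. Thus left multiplication by $\tilde u$ belongs to $\End_\g(C_\C)$. It follows that $\gamma\circ u$ lies in the complex span of the algebraic morphisms.

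The isometries in $E_\C$ are the tuples $(u_\tau)$ with $u_\tau u_{\bar\tau}=1$, and they span $E_\C$. So Lemma \ref{generate} applies to $\gamma$. If $T$ is isogenous to a power of $K(V)$, then $H^1(T,\Q)$ has a $V$-symplectic structure, and this structure is algebraic. Theorem \ref{embedding}, applied to a multiple of it, gives (ii).

Clearly (ii) implies (iii). If $f:T\to S^{[n]}$ is a symplectic torus, then $f^*|_V$ is an algebraic $V$-symplectic structure. When $E$ consists of algebraic classes, Lemma \ref{generate} shows that $\gamma$ is algebraic.\epf

\subsection{Optimality of the bound for $d\leq 19$}

We use the following result.

\begin{theorem}\label{floccari}
(Floccari, \cite[Theorem 5.11]{Fl}) Let $S$ be a projective K3 surface such that $H^2_{tr}(S)$ embeds isometrically in the rational quadratic space $U^{\oplus3}\oplus\langle-m\rangle$, where $U$ is the hyperbolic plane and $m$ a positive integer. Then the Kuga--Satake correspondence of $S$ is algebraic.
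\end{theorem}

\begin{corollary}\label{rho17}
Let $S$ be a projective K3 surface of Picard number at least 17. A compact complex torus embeds symplectically in some $S^{[n]}$ if and only if it is isogenous to a power of $K(H^2_{tr}(S))$. It then embeds for all large $n$.
\end{corollary}

\pf The space $H^2_{tr}(S)$ embeds in a rational space of signature $(2,3)$. By Meyer's theorem, this space has the form $U\oplus\langle a,b,-m\rangle$ with $m$ a positive integer. Since $\langle a,b\rangle$ embeds in $U^{\oplus2}$, Theorem \ref{floccari} applies. Now use Theorems \ref{isogeny} and \ref{equivalence}.\epf

\noindent{\bf Proof of Theorem \ref{sharp} for $d\leq19$:} The rational K3 lattice is $\langle1\rangle^{3}\oplus\langle-1\rangle^{19}$. It contains $V_d=\langle1\rangle^2\oplus\langle-1\rangle^d$, and $V_d^\perp$ contains a positive vector. By surjectivity of the period map and local Torelli, there is a family of projective K3 surfaces whose periods fill an open subset of the quadric in $\mathbb P(V_d\otimes\C)$. A generic member $S$ has $H^2_{tr}(S)=V_d$ and $E=\Q$. The manifold $S^{[n]}$ is generic in the corresponding family of Hilbert schemes, which has essential dimension $d$.

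The standard isomorphisms which compute $\Cl_{a,b}$ are defined over $\Q$, with $\Q(\sqrt{-1})$ and the rational Hamilton quaternions in place of $\C$ and $\mathbb H$. So the Clifford algebra of $V_d$ has a rational module of dimension $2\nu(d)$. By Claim \ref{modules} and Theorem \ref{isogeny}, every positive multiple of $\nu(d)$ is the dimension of a power of $K(V_d)$.

By Theorem \ref{equivalence}, these powers embed symplectically in $S^{[n]}$ for large $n$ exactly when the Kuga--Satake correspondence of $S$ is algebraic. This is a case of the Hodge conjecture. For $d\leq4$ it holds by Theorem \ref{floccari}, because $V_d\subset U^{\oplus3}\oplus\langle-1\rangle$.\epf

\begin{corollary}
Let $S$ be a very general polarized K3 surface of any degree $2m$. Its Kuga--Satake correspondence is algebraic if and only if $S^{[n]}$ contains a symplectic torus of dimension $512$ for some $n$. In this case it contains one for all large $n$.
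\end{corollary}

\pf Here $E=\Q$ and $V\cong U^{\oplus2}\oplus\langle-1\rangle^{16}\oplus\langle-2m\rangle$. The rational forms $U$ and $\langle-1\rangle^4$ are isomorphic to all their positive multiples. So $V$ becomes $V_{19}$ when $q$ is multiplied by $2m$. The notion of a $V$-symplectic structure does not involve $q$, and $\nu(19)=512$. We conclude as above.\epf

\section{Families of dimension 20}

\subsection{Stable objects on a very general cubic fourfold}

For $d=20$ we replace $S$ by the Kuznetsov component $\cA\subset D^b(Y)$ of a very general cubic fourfold $Y$. Let $V=H^4_{\rm prim}(Y,\Q)(1)$, with the negative of the intersection form. Its special Mumford--Tate group is $SO(V)$. We use the following facts from \cite{AT}, \cite{BLMS} and \cite[Sections 21 and 29]{BLMNPS}.
\begin{description}
\item[(1)] In $\cA$ one has $\Ext^i(A,B)=\Ext^{2-i}(B,A)^*$. The numerical Grothendieck group is the positive definite lattice $A_2$, with $\chi(A,B)=-(A,B)$. Chern characters of objects are polynomials in the hyperplane class.
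\item[(2)] There is a Bridgeland stability condition whose central charge $Z:A_2\otimes\R\to\C$ is an isomorphism. We normalize $Z$ to be an isometry. Semistable objects of a given class form a stack of finite type. Only finitely many Harder--Narasimhan types occur in a family over a variety.
\item[(3)] For primitive $v\in A_2$, the stable objects of class $v$ form a projective hyperk\"ahler manifold $M(v)$, with $b_2=23$ and tangent spaces $\Ext^1(Q,Q)$. The Chern character of a quasi-universal family identifies $V$ with $H^2_{tr}(M(v))$.
\end{description}
In particular, $M(v)$ is generic in its 20-dimensional family of polarized deformations.

We shall rotate the stability condition several times, always so that no non-zero class has purely imaginary charge. Let $\cB$ be the abelian category of objects with Harder--Narasimhan phases in $(-\frac12,\frac12)$. For $0\neq A\in\cB$, put $\ph A=\frac1\pi\arg Z(A)$.

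A set of objects of $\cB$ is {\bf bounded} if it has finitely many Harder--Narasimhan types. A set of subobjects or quotients of members of a bounded set is bounded as soon as their charges are. Indeed, their Harder--Narasimhan polygons then lie in a bounded region.

The next lemma is modelled on Lange's description of the subbundles of a general vector bundle on a curve.

\begin{lemma}\label{lange}
Let $v_j$ be primitive classes with $|v_j|\to\infty$ and phases tending to $0$, and let $Q_j\in M(v_j)$ be general.
\begin{description}
\item[(i)] Given $\epsilon>0$, for large $j$ every subobject $0\neq Q'\subsetneq Q_j$ satisfies $\ph(Q_j/Q')-\ph Q'>\frac12-\epsilon$.
\item[(ii)] Given a bounded set of non-zero objects $A$, for large $j$ one has $\Ext^i(Q_j,A)=0$ for $i\neq1$. Moreover, $\dim\Ext^1(Q_j,A)\to\infty$ uniformly in $A$.
\end{description}
\end{lemma}

\pfstep Suppose that a general $Q\in M(v)$ fits in a sequence $0\to Q'\to Q\to Q''\to0$, with $Q',Q''$ stable of classes $v',v''$. By generic smoothness, for a general such sequence every first order deformation of $Q$ comes from a deformation of the sequence. Hence the map $\Ext^1(Q,Q)\to\Ext^1(Q',Q'')$ is zero. So is its dual, the composition $\Ext^1(Q'',Q')\to\Ext^1(Q'',Q)\to\Ext^1(Q,Q)$. Bounding the kernels of these two arrows gives
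\[ \dim\Ext^1(Q'',Q')\leq 1+\dim\Hom(Q',Q)\leq2+\dim\Hom(Q',Q''). \]
By (1), the left side is at least $(v',v'')+\dim\Hom(Q',Q'')$. Therefore $(v',v'')\leq2$.

\step2 Only finitely many decompositions $v=v'+v''$ have $(v',v'')>0$. If (i) fails for $Q=Q_j$, we can thus choose $Q'$ with the least difference $\ph Q''-\ph Q'$, where $Q''=Q/Q'$. Consider a destabilizing subobject of $Q'$, or the preimage of a destabilizing subobject of $Q''$. Since $Q$ is stable, its charge lies in the triangle $0,Z(Q'),Z(Q)$ and is not a vertex. It would give a smaller difference of phases. So $Q'$ and $Q''$ are stable. But $(v',v'')\geq|v'||v''|\sin\pi\epsilon$ tends to infinity with $j$, contradicting Step 1.

\step3 Let all phases in the bounded set lie in $[-\frac12+\delta,\frac12-\delta]$. The image $I$ of a non-zero map $A\to Q_j$ has $\Re Z(I)\leq\Re Z(A)$ and $-\frac12+\delta\leq\ph I\leq\ph Q_j$. So $Z(I)$ is bounded and $\ph(Q_j/I)\to0$, which contradicts (i). Symmetrically, $\Hom(Q_j,A)=0$. Now (ii) follows from (1).\epf

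\subsection{Maps to moduli spaces of stable objects}

\begin{proposition}\label{stabilize}
Let $X$ be a connected projective manifold, and $\phi:V\to H^2(X,\Q)$ a map induced by a cycle on $X\times Y$. Then there are a primitive class $v$ and a morphism $f:X\to M(v)$ such that $f^*|_V$ is a non-zero rational multiple of $\phi$.
\end{proposition}

\pfstep A multiple of $\phi$ is induced by $\ch(\cE)$ for some $\cE\in D^b(X\times Y)$. Project $\cE$ to $\cA$ relatively over $X$. This changes its class by exterior products with the $\cO_Y(i)$, which act trivially on $V$. So we may assume that all fibers $E_x$ lie in $\cA$. We shall make them stable by extensions with objects $L\boxtimes Q$, where $L$ is a line bundle on $X$. These objects also act trivially on $V$.

\step2 Suppose that all phases of all $E_x$ exceed $-\frac12$. The cohomology objects $E_x^0=H^0_\cB(E_x)$ form a bounded set. Fix $c>0$, and let $Q=Q_j$ with $j$ large. We construct a triangle $\cE\to\cE'\to L\boxtimes Q$ such that
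\begin{equation}\label{nohom}
\Hom(E'_x,F)=0\quad\text{for all $x$ and all stable $F\in\cB$ with $|Z(F)|\leq c$.}
\end{equation}
By duality and Lemma \ref{lange}, $\Ext^i(Q,E_x)=0$ for $i\geq2$. For sufficiently negative $L$, base change and Serre's theorems then show that $\Ext^1(L\boxtimes Q,\cE)$ surjects onto every $\Ext^1(Q,E_x)$. The latter space surjects onto $\Ext^1(Q,E_x^0)$, again by duality.

The images $I$, kernels and cokernels of all non-zero maps $E^0_x\to F$ have bounded charges, so they form a bounded set. By Lemma \ref{lange} (ii), the induced map $\Ext^1(Q,E_x^0)\to\Ext^1(Q,F)$ has rank $\dim\Ext^1(Q,I)$, which tends to infinity with $j$. On the other hand, the triples $(x,F,E_x\to F)$ depend on a number of parameters independent of $j$. So for a general extension class, all connecting maps $\Hom(E_x,F)\to\Ext^1(Q,F)$ are injective. Since $\Hom(Q,F)=0$, we obtain \eqref{nohom}.

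\step3 We show that for suitable $c$ and large $j$:
\begin{description}
\item[(a)] all phases of all $E'_x$ exceed $-\frac18$;
\item[(b)] if all phases of all $E_x$ lie in $(-\frac12,0)$, then all $E'_x$ are stable.
\end{description}
Assume that $|\ph Q|<\frac1{16}$. Let $F$ be a stable quotient of $H^0_\cB(E'_x)$ with $\ph F<\frac1{16}$. Let $I\subset F$ be the image of $E_x^0$, so that $Q''=F/I$ is a quotient of $Q$. As before, $|Z(I)|\leq c_0$, with $c_0$ depending only on $\cE$. Take $c=c_0/\sin\frac\pi{16}$. If
\begin{equation}\label{gap}
Q''=0\qquad\text{or}\qquad\ph Q''-\ph F\geq\tfrac1{16},
\end{equation}
then $Z(F)-Z(Q'')=Z(I)$ gives $|Z(F)|\leq c$, contradicting \eqref{nohom}.

If (a) fails, we can take $\ph F\leq-\frac18$. Then \eqref{gap} holds by stability of $Q$.

If (b) fails, take a proper stable quotient $F$ with $\ph F\leq\ph E'_x\leq\ph Q$. The kernel of $E'_x\to F$ has phase at least $\ph E'_x$, which tends to $0$ with $j$. This kernel is an extension of $Q'=\ker(Q\to Q'')$ by a subobject of $E_x$, and the phases of such subobjects are bounded above by a negative constant. For large $j$ it follows that $Q'\neq0$ and $\ph Q'>-\frac14$. By Lemma \ref{lange} (i), either $Q''=0$ or $\ph Q''>\frac18$. So \eqref{gap} holds again.

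\step4 Let $[a,b]$ be the least interval containing the phases of all $E_x$. If $b-a\geq\frac12$, rotate so that $-\frac12<a<-\frac38$. Then $b>0$, and for large $j$ the phases of $\cE'$ lie in $(-\frac18,b]$. This shortens the interval by at least $\frac14$. After finitely many steps $b-a<\frac12$. We then rotate $[a,b]$ into $(-\frac12,0)$ and apply (b).

Primitive vectors have density $6/\pi^2>\frac12$ in every sector. So we can choose $v_j$ such that both $v_j$ and $v=v_j+[E_x]$ are primitive. The final family of stable objects defines $f:X\to M(v)$, and (3) computes $f^*|_V$.\epf

\noindent{\bf Proof of Theorem \ref{sharp} for $d=20$:} We have $V\cong U^{\oplus2}\oplus\langle-1\rangle^{16}\oplus\langle-2,-6\rangle$. After multiplying the form by 2, this becomes $V_{19}\oplus\langle-3\rangle$. Let $N$ be a rational Clifford module for $V_{19}$ of dimension $1024$. On $N\oplus N$, let $v\in V_{19}$ act by $\left(\begin{smallmatrix}v&0\\0&-v\end{smallmatrix}\right)$, and the last basis vector by $\left(\begin{smallmatrix}0&3\\1&0\end{smallmatrix}\right)$. This is a Clifford module for $V$.

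By Claim \ref{modules}, every positive multiple of $\nu(20)=1024$ is the dimension of an abelian variety $T$ with a $V$-symplectic structure $\phi$. The Hodge conjecture for $T\times Y$ makes $\phi$ algebraic. Proposition \ref{stabilize} then gives a map $f:T\to M(v)$ with $f^*\Omega$ non-degenerate.\epf

\end{document}
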